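\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{{\rm d}}
\newcommand{\cf}{\emph{cf.}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Ker}{\operatorname{Ker}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\begin{document}

\title[Extinction with singular damping via characteristics]
{Finite-time extinction for the wave equation with singular damping via
characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
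We give a short proof of the theorem of Freitas, Hefti and Siegl that
identifies the initial data for which a string with damping $\alpha/x$,
$\alpha\in\N$, comes to rest in finite time. The solution is a polynomial along
one characteristic segment, which forces the semigroup to have rank at most
$\alpha-1$ at time $2$. The theorem then follows by counting dimensions.
Neither the Laplace transform nor a Green's function is needed.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the initial-boundary value problem
\begin{equation}\label{DWE}
\left\{
\begin{aligned}
u_{tt}+\frac{2\alpha}{x}\,u_t&=u_{xx},\qquad x\in\cI:=(0,1),\quad t>0,\\
u(0,t)=u(1,t)&=0,\\
(u,u_t)|_{t=0}&=(u_0,u_1)\in W_0^{1,2}(\cI)\times L^2(\cI),
\end{aligned}
\right.
\end{equation}
with $\alpha=n+1$ and $n\in\N_0=\{0,1,2,\dots\}$.

Castro and Cox \cite{CC} discovered that for $n=0$ all solutions are zero after
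time $2$. For $n\geq1$ there are $n$ standing waves, and these never die out.
Freitas, Hefti and Siegl \cite[Thm.~3.1]{FHS} proved that they are the only
obstruction: a solution becomes extinct precisely when its data satisfy $n$
orthogonality conditions, and it then does so by time $2$. Their proof, the only
one we know for $n\geq1$, goes through the Laplace transform in $t$. The Green's
function of the transformed problem is built from a Laguerre polynomial and a
second solution of Laguerre's equation containing the exponential integral. It
is then split into an entire part, treated by the Paley--Wiener--Schwartz
theorem, and a polar part, which is inverted explicitly.

Here we prove the same result, \cf~Theorem~\ref{thm:time}, without solving the
equation. Differentiating \eqref{DWE} exactly $\alpha$ times in a characteristic
direction turns it into a transport equation. It follows that, for a dense set
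of data,
\[
p(x):=u(x,2-x)
\]
is a polynomial of degree at most $n+1$. Since $p(0)=p(1)=0$, it ranges over a
space of dimension at most $n$, and by the energy inequality it determines the
state at time $2$. Extinction at time $2$ therefore imposes at most $n$ linear
conditions on the data. The $n$ orthogonality conditions are independent and
easily seen to be necessary, so they must be sufficient as well. The spectrum of
the generator, which is an input in \cite{FHS}, comes out as a by-product,
\cf~Corollary~\ref{cor:formula}.

The ingredients are classical. In characteristic coordinates, \eqref{DWE} is an
Euler--Poisson--Darboux equation. That differentiation shifts the parameters of
such an equation, and that integer parameters lead to a first order equation,
belongs to the theory of Euler, Laplace and Darboux,
\cf~\cite[Livre~IV, Chap.~II--III]{Darboux}. The energy inequality is the usual
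domain of dependence argument, \cf~\cite[Sec.~2.4.3]{Evans}. The standing waves
and the adjoint eigenvectors are those of \cite{FHS}. What we add is the rank
bound and the dimension count based on it. No result of \cite{CC} or \cite{FHS}
is used in the proofs.

\section{The semigroup and standing waves}
\label{sec:setting}

This section fixes the standard setting, \cf~\cite{FST,FHS}; we include the
short verifications. All function spaces are over $\cI$ unless indicated
otherwise. In the Hilbert space
\[
\cH:=W_0^{1,2}\times L^2,\qquad
\langle(\phi_1,\psi_1),(\phi_2,\psi_2)\rangle_\cH
:=\int_0^1\big(\phi_1'\overline{\phi_2'}+\psi_1\overline{\psi_2}\big)\,\dd x,
\]
we define
\[
G(\phi,\psi):=\Big(\psi,\ \phi''-\frac{2\alpha}{x}\psi\Big),\qquad
\Dom(G):=(W^{2,2}\cap W_0^{1,2})\times W_0^{1,2}.
\]
The singular coefficient is controlled by Hardy's inequality in the form
\begin{equation}\label{Hardy}
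\|f/x\|_{W^{m-1,2}}\leq2\|f\|_{W^{m,2}},\qquad
f\in W^{m,2},\quad f(0)=0,\quad m\geq1.
\end{equation}
It follows by applying Minkowski's inequality to
$f(x)/x=\int_0^1f'(sx)\,\dd s$, because
$\|f'(s\,\cdot)\|_{W^{m-1,2}}\leq s^{-1/2}\|f\|_{W^{m,2}}$ for $0<s\leq1$.

The operator $G$ is densely defined and dissipative, since
$\Re\langle G(\phi,\psi),(\phi,\psi)\rangle_\cH
=-2\alpha\int_0^1|\psi|^2x^{-1}\,\dd x$.
The equation $G(\phi,\psi)=(g,h)$ means $\psi=g$ and $\phi''=h+2\alpha g/x$, so
$G$ has a bounded inverse on $\cH$ by \eqref{Hardy}. Hence $\lambda-G$ is onto
for small $\lambda>0$, and $G$ generates a contraction semigroup by the
Lumer--Phillips theorem \cite[Thm.~II.3.15]{EN}. The solution of \eqref{DWE} is
given by
\[
(u(\cdot,t),u_t(\cdot,t))=e^{tG}(u_0,u_1).
\]
(The generator in \cite{FHS} is the closure of the restriction of $G$ to
$(W^{2,2}\cap W_0^{1,2})^2$. It equals $G$, as $G^{-1}$ is bounded and this
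restriction has the dense range $(W^{2,2}\cap W_0^{1,2})\times L^2$.)

We need two facts about the Laguerre polynomial $y=L_n^{(1)}$: it satisfies
$zy''+(2-z)y'+ny=0$, and it has $n$ distinct positive zeros,
\cf~\cite[Eq.~(5.1.2), Thm.~3.3.1]{Szego}. Write these zeros as
$-2\mu_1,\dots,-2\mu_n$ and set
\begin{equation}\label{fk}
f_k(x):=xe^{\mu_kx}L_n^{(1)}(-2\mu_kx),\qquad
\Phi_k:=(f_k,\mu_kf_k),\qquad \Psi_k:=(f_k,-\mu_kf_k).
\end{equation}
The differential equation for $y$ and the choice of $\mu_k$ give
\begin{equation}\label{fk.ODE}
f_k''=\Big(\mu_k^2+\frac{2\alpha\mu_k}{x}\Big)f_k,\qquad f_k(0)=f_k(1)=0.
\end{equation}
Thus $G\Phi_k=\mu_k\Phi_k$, and $e^{\mu_kt}f_k(x)$ is a standing wave.

\begin{proposition}\label{prop:moments}
The vectors $\Psi_1,\dots,\Psi_n$ are linearly independent, and
\begin{equation}\label{moments}
\langle e^{tG}w,\Psi_k\rangle_\cH=e^{\mu_kt}\langle w,\Psi_k\rangle_\cH,
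\qquad w\in\cH,\quad t\geq0,\quad k=1,\dots,n.
\end{equation}
\end{proposition}

\begin{proof}
For $w=(\phi,\psi)\in\Dom(G)$, integration by parts and \eqref{fk.ODE} yield
\[
\langle Gw,\Psi_k\rangle_\cH
=\mu_k\int_0^1\phi'f_k'\,\dd x
+\int_0^1\psi\Big(\frac{2\alpha\mu_k}{x}f_k-f_k''\Big)\dd x
=\mu_k\langle w,\Psi_k\rangle_\cH.
\]
So the $\Psi_k$ are eigenvectors of $G^*$ for the distinct real eigenvalues
$\mu_k$, which implies both claims.
\end{proof}

\section{Extinction in finite time}
\label{sec:time}

We can now state the result of \cite[Thm.~3.1]{FHS} together with that of
\cite{CC}; the latter is the case $n=0$, in which \eqref{og} is void.

\begin{theorem}\label{thm:time}
Let $n\in\N_0$, $\alpha=n+1$ and $(u_0,u_1)\in\cH$, and let $\mu_k$, $f_k$ be as
in \eqref{fk}. The solution $u$ of \eqref{DWE} is zero for all sufficiently
large $t$ if and only if
\begin{equation}\label{og}
\langle(u_0,u_1),(f_k,-\mu_kf_k)\rangle_\cH=0,\qquad k=1,\dots,n.
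\end{equation}
If \eqref{og} holds, then $u(\cdot,t)=0$ for all $t\geq2$.
\end{theorem}

(The range of $k$ in this condition is printed as $0,\dots,n$ in the arXiv
version of \cite{FHS}, but only $f_1,\dots,f_n$ are defined there.)

\subsection{Three lemmas and the proof of Theorem~\ref{thm:time}}

In the lemmas, $u$ is the solution of \eqref{DWE} with data $w$ in the dense
subspace $\cD:=C_c^\infty(\cI)\times C_c^\infty(\cI)$ of $\cH$, and
\[
p_w(x):=u(x,2-x),\qquad 0\leq x\leq1.
\]
We first check that $u$ may be differentiated freely, also at $x=0$.

\begin{lemma}\label{lem:smooth}
If $w\in\cD$, then $u\in C^\infty([0,1]\times[0,\infty))$.
\end{lemma}

\begin{proof}
Since $G\cD\subset\cD$, the vector $w$ lies in the domain of every power of $G$,
and so $u\in C^\infty([0,\infty);W_0^{1,2})$. Suppose that
$u\in C^\infty([0,\infty);W^{m,2})$ for some $m\geq1$. As $u_t(0,t)=0$,
inequality \eqref{Hardy} shows that $u_{xx}=u_{tt}+2\alpha u_t/x$ belongs to
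$C^\infty([0,\infty);W^{m-1,2})$. Hence $u\in C^\infty([0,\infty);W^{m+1,2})$.
Induction and the Sobolev embedding complete the proof.
\end{proof}

The next lemma is the heart of the argument.

\begin{lemma}\label{lem:poly}
If $w\in\cD$, then $p_w$ is a polynomial of degree at most $n+1$ and
$p_w(0)=p_w(1)=0$.
\end{lemma}

\begin{proof}
With $D_\pm:=\partial_t\pm\partial_x$, the equation in \eqref{DWE} reads
\[
xD_+D_-u+\alpha D_+u+\alpha D_-u=0.
\]
Apply $D_-^\alpha$ and use the Leibniz rule
$D_-^\alpha(xg)=xD_-^\alpha g-\alpha D_-^{\alpha-1}g$. The two terms
$\mp\alpha D_+D_-^\alpha u$ cancel, and $h:=D_-^{\alpha+1}u$ is seen to satisfy
$xD_+h+\alpha h=0$. Therefore
\[
D_+(x^\alpha h)=0.
\]
If $t\geq x$, then $x^\alpha h$ is thus constant on the segment from $(0,t-x)$
to $(x,t)$, and it is zero at the first point by Lemma~\ref{lem:smooth}. So
$h(x,t)=0$ whenever $0<x\leq1$ and $t\geq x$. In particular,
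\[
p_w^{(\alpha+1)}(x)=(-1)^{\alpha+1}h(x,2-x)=0,\qquad 0<x\leq1.
\]
Finally, $p_w(0)=u(0,2)=0$ and $p_w(1)=u(1,1)=0$.
\end{proof}

\begin{lemma}\label{lem:energy}
If $w\in\cD$, then $\|e^{2G}w\|_\cH\leq\|p_w'\|_{L^2}$.
\end{lemma}

\begin{proof}
For $1\leq t\leq2$ put $E(t):=\int_{2-t}^1(|u_t|^2+|u_x|^2)\,\dd x$. By
\eqref{DWE},
\[
\partial_t(|u_t|^2+|u_x|^2)
=2\Re\partial_x(u_x\overline{u_t})-\frac{4\alpha}{x}|u_t|^2.
\]
Dropping the last term and using $u_t(1,t)=0$, we obtain
\[
E'(t)\leq\big(|u_t|^2+|u_x|^2-2\Re u_x\overline{u_t}\big)(2-t,t)
=|p_w'(2-t)|^2.
\]
Now integrate from $E(1)=0$ to $E(2)=\|e^{2G}w\|_\cH^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
Let $\cN:=\{\Psi_1,\dots,\Psi_n\}^\perp$ be the space of data satisfying
\eqref{og}. By Proposition~\ref{prop:moments}, $\cN$ has codimension $n$ and
\begin{equation}\label{inclusion}
\Ker e^{tG}\subset\cN,\qquad t\geq0.
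\end{equation}
This proves that \eqref{og} is necessary.

By Lemma~\ref{lem:poly}, the linear map $w\mapsto p_w$ sends $\cD$ into the
$n$-dimensional space of polynomials $x(1-x)q(x)$ with $\deg q<n$. By
Lemma~\ref{lem:energy}, $e^{2G}$ vanishes on the kernel of this map. Hence
$\dim e^{2G}\cD\leq n$. Finite-dimensional subspaces are closed and $\cD$ is
dense, so the bounded operator $e^{2G}$ has rank at most $n$. Its kernel is
therefore a subspace of codimension at most $n$ in $\cH$, and by
\eqref{inclusion} it is contained in $\cN$, whose codimension is $n$.
Consequently $\Ker e^{2G}=\cN$. For $w\in\cN$ and $t\geq2$ we get
$e^{tG}w=e^{(t-2)G}e^{2G}w=0$.
\end{proof}

\section{Further remarks}

The proof used only that $\mu_1,\dots,\mu_n$ are eigenvalues of $G^*$. We did
not need to know that there is no other spectrum, or that these eigenvalues are
simple. Both facts can now be deduced, along with the form of every solution
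after time $2$.

\begin{corollary}\label{cor:formula}
Let $\alpha=n+1$ with $n\in\N_0$. Then
$\langle\Phi_k,\Psi_k\rangle_\cH\neq0$ for $k=1,\dots,n$, and
\begin{equation}\label{formula}
e^{tG}w=\sum_{k=1}^n e^{\mu_kt}\,
\frac{\langle w,\Psi_k\rangle_\cH}{\langle\Phi_k,\Psi_k\rangle_\cH}\,\Phi_k,
\qquad w\in\cH,\quad t\geq2.
\end{equation}
Moreover, the spectrum of $G$ consists of the algebraically simple eigenvalues
$\mu_1,\dots,\mu_n$.
\end{corollary}

\begin{proof}
Taking $w=\Phi_j$ in \eqref{moments} gives $\langle\Phi_j,\Psi_k\rangle_\cH=0$
for $j\neq k$. Since $\Phi_k\notin\Ker e^{2G}=\cN$, it follows that
$\langle\Phi_k,\Psi_k\rangle_\cH\neq0$. Hence $\cH$ is the direct sum of the
closed invariant subspaces $\cE:=\operatorname{span}\{\Phi_1,\dots,\Phi_n\}$ and
$\cN$, and the sum in \eqref{formula} with $t=0$ is the component of $w$ in
$\cE$. This proves \eqref{formula}. On $\cN$, the operator
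$\int_0^2e^{-\lambda t}e^{tG}\,\dd t$ inverts $\lambda-G$ for every
$\lambda\in\C$, so all of the spectrum comes from $\cE$.
\end{proof}

For $n\geq1$, formula \eqref{formula} shows that the growth bound of the
semigroup is $\max_k\mu_k<0$. We have thus also recovered, for integer $\alpha$,
the statements on the spectrum and on stability in \cite[Thm.~2.2, 2.3]{FHS}.
The results of \cite{FHS} for non-integer $\alpha$ are not treated here:
Lemmas~\ref{lem:smooth} and~\ref{lem:energy} remain valid for all $\alpha>0$,
but the cancellation in Lemma~\ref{lem:poly} requires exactly $\alpha$
differentiations.

\end{document}
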